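\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\numberwithin{equation}{section}

\title{A sharp Liouville theorem and the classification of radial
ancient solutions of a supercritical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bfseries Abstract.}
We study positive radial solutions of $u_t=\Delta u+u^p$ in $\R^N$,
where $N\ge11$ and $p$ is at least the Lepin exponent
$p_L=1+6/(N-10)$. We prove that every such solution defined for all
$t\in\R$ is stationary. Pol\'a\v cik and Quittner proved this for
bounded solutions and $p>p_L$. Our theorem needs no bound, and its
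range of supercritical exponents is optimal. We also find all positive
radial ancient solutions for $p\ge p_L$: apart from the steady states
and the spatially constant solutions, there is exactly one, up to
scaling and translation in time. Along the way we show that there is
no nonconstant positive radial backward self-similar profile for
$p=p_L$, a statement whose published proof is incomplete.
}\end{quote}

\tableofcontents

%=================================================================
\section{Introduction}\label{intro}

When a solution of a parabolic equation is magnified near a
singularity, the limit is typically a solution with an infinite past.
A list of all such solutions is therefore a list of possible local
models of singular behavior. In this paper we obtain the complete list
of positive radial solutions with an infinite past for the equation
\begin{equation}\label{eq-u}
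u_t=\Delta u+u^p,\qquad x\in\R^N,
\end{equation}
when $N$ and $p$ are large.

All solutions of \eqref{eq-u} are understood to be classical. A
solution is \emph{entire} if it is defined for all $t\in\R$, and
\emph{ancient} if it is defined for $t\in(-\infty,T)$ with some
$T<\infty$. Radial solutions are written as $u(r,t)$, $r=|x|$. We put
\[
k:=\frac1{p-1},\qquad m:=\frac2{p-1},\qquad \kappa:=k^k .
\]
If $u$ solves \eqref{eq-u}, then so does
\begin{equation}\label{scaling}
\lambda^m u(\lambda x,t_0+\lambda^2t)\qquad(\lambda>0,\ t_0\in\R).
\end{equation}
Three exponents govern the problem, those of Sobolev, Joseph--Lundgren
and Lepin:
\[
p_S:=\frac{N+2}{N-2},\qquad
p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}},\qquad
p_L:=1+\frac6{N-10}.
\]
By convention, $p_S=\infty$ for $N\le2$ and $p_{JL}=p_L=\infty$ for
$N\le10$. For $N\ge11$ one has $p_S<p_{JL}<p_L$.

For $1<p<p_S$ there are no positive entire solutions. This was proved
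in \cite{PQS07} for radial solutions and by Quittner \cite{Q21} in
general. For $p\ge p_S$, the positive radial steady states are the
functions $\phi_a$, $a>0$, determined by $\phi_a(0)=a$. There is also
the singular steady state
\[
\phi_\infty(r):=Lr^{-m},\qquad L^{p-1}:=m(N-2-m).
\]
In this range one asks whether an entire solution must be stationary.
Pol\'a\v cik and Yanagida \cite{PY05} showed that it must if
$p>p_{JL}$ and $\phi_a\le u\le\phi_\infty$. Sourdis \cite{So19}
reached the same conclusion for $p\ge p_{JL}$ when $|u|\le\phi_a$ and
a condition at spatial infinity holds. For radial solutions which are
not assumed to be trapped by steady states, the following is known.

\begin{theorem}\label{thm-known}
{\rm(i) (Fila and Yanagida \cite{FY11})} If $p_S\le p<p_L$, then
\eqref{eq-u} has a bounded positive radial entire solution which is
not stationary.

{\rm(ii) (Pol\'a\v cik and Quittner \cite[Theorem 1.6]{PQ21})} If
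$p>p_L$, then all bounded positive radial entire solutions of
\eqref{eq-u} are stationary.
\end{theorem}

The exponent $p=p_L$ is left open in \cite[Remark 1.11]{PQ21}.
Boundedness enters the proof of (ii) when solutions crossing
$\phi_\infty$ once are excluded. It cannot be removed by the usual
doubling and rescaling argument, because a steady state obtained as a
limit gives no contradiction. Our first theorem removes both
restrictions.

\begin{theorem}\label{thm-entire}
Let $N\ge11$ and $p\ge p_L$. Then every positive radial entire
solution of \eqref{eq-u} is one of the steady states $\phi_a$.
\end{theorem}

With the results quoted above, this decides the question for all $N$
and $p$.

\begin{corollary}
Let $N\ge1$ and $p>1$. Equation \eqref{eq-u} has a nonstationary
positive radial entire solution if and only if $p_S\le p<p_L$.
\end{corollary}

Radial symmetry cannot be dropped, as solutions from
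Theorem~\ref{thm-known}(i) in fewer variables show; see
\cite{FY11,PQ21}.

The first obstacle at $p=p_L$ concerns self-similar solutions
$(-t)^{-k}w(r/\sqrt{-t})$. Their profiles satisfy
\begin{equation}\label{eq-w}
w''+\Bigl(\frac{N-1}\rho-\frac\rho2\Bigr)w'-kw+w^p=0,\qquad\rho>0.
\end{equation}
Nonconstant positive profiles with $w'(0)=0$ exist for $p_S<p<p_L$
(see \cite{L90} and the references in \cite{PQ20}), and Mizoguchi
\cite{M09} proved that there are none for $p>p_L$. Nonexistence for
$p=p_L$ is stated in \cite{M10}, but, as reported in
\cite{PQ20,PQ21}, the proof has a gap. We give a direct proof which
covers all $p\ge p_L$.

\begin{theorem}\label{thm-ss}
Let $N\ge11$ and $p\ge p_L$. The only positive solution
$w\in C^2[0,\infty)$ of \eqref{eq-w} with $w'(0)=0$ is
$w\equiv\kappa$.
\end{theorem}

We turn to ancient solutions. For $p<p_S$, the positive ones are
spatially constant; this follows from the theorem of Merle and Zaag
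\cite{MZ98} and the estimates of \cite{PQS07,Q21}. For $p>p_L$, it is
shown in \cite[Theorem 1.8]{PQ21} that in similarity variables a
positive radial ancient solution is an equilibrium or a connection
between two equilibria. That result does not say which connections
exist, or how many there are. The next theorem answers both questions.

\begin{theorem}\label{thm-ancient}
Let $N\ge11$ and $p\ge p_L$. There is a positive radial solution $U$
of \eqref{eq-u} on $\R^N\times(-\infty,0)$, with
\[
U_t>0,\qquad U_r<0\ \text{ for }r>0,\qquad
\lim_{t\to0}U(0,t)=\infty,
\]
such that every positive radial solution $u$ of \eqref{eq-u} on
$\R^N\times(-\infty,T)$, $T<\infty$, has one of the following forms:
\begin{itemize}
\item[\rm(a)] $u(r,t)=\phi_a(r)$ with $a>0$;
\item[\rm(b)] $u(r,t)=\kappa(T^*-t)^{-k}$ with $T^*\ge T$;
\item[\rm(c)] $u(r,t)=\lambda^mU(\lambda r,\lambda^2(t-T^*))$ with
$\lambda>0$ and $T^*\ge T$.
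\end{itemize}
\end{theorem}

In similarity variables, $U$ connects $\phi_\infty$ to $\kappa$
(Corollary~\ref{cor-U}). One step in the proof of
Theorem~\ref{thm-ancient} says that solutions with backward limit
$\kappa$ are of the form (b). Wang, Wei and Wu \cite{WWW25} proved
such a result without symmetry, for solutions satisfying a Morrey
bound, when $p>p_S$ and $2(p+1)/(p-1)$ is not an integer. We include a
radial proof, which needs no arithmetic condition on $p$. The main new
part of Theorem~\ref{thm-ancient} concerns the backward limit
$\phi_\infty$.

The paper is arranged as follows. Section~\ref{sec-pre} states the
known results that we use and describes ancient solutions of linear
equations with an inverse square potential. Theorems~\ref{thm-ss},
\ref{thm-entire} and \ref{thm-ancient} are proved in
Sections~\ref{sec-ss}, \ref{sec-entire} and \ref{sec-ancient},
respectively. Section~\ref{sec-appl} contains some consequences.

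%=================================================================
\section{Preliminaries}\label{sec-pre}

From now on $N\ge11$ and $p\ge p_L$, that is,
\begin{equation}\label{Nm}
N\ge3m+10 .
\end{equation}
Let $H:=(N-2)^2/4$. Since $pL^{p-1}=(m+2)(N-2-m)$, \eqref{Nm} gives
\begin{equation}\label{subHardy}
H-pL^{p-1}=\tfrac14(N-6-2m)^2-2(m+2)\ge\tfrac14m^2>0 .
\end{equation}
The phrase ``for $s\ll0$'' means ``for all sufficiently negative
$s$''.

Let $u$ be a positive radial solution of \eqref{eq-u} for $t<T$, where
$T\le\infty$. For finite $\tau\le T$, the \emph{rescaling of $u$ at
$\tau$} is
\begin{equation}\label{def-v}
v(\rho,s):=(\tau-t)^ku(r,t),\qquad
\rho=\frac r{\sqrt{\tau-t}},\quad s=-\log(\tau-t).
\end{equation}
It is defined for all $s\in\R$ and solves
\begin{equation}\label{eq-v}
v_s=\cL v-kv+v^p,\qquad
\cL:=\partial_\rho^2+\Bigl(\frac{N-1}\rho-\frac\rho2\Bigr)\partial_\rho .
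\end{equation}
We use the measure $d\nu:=\rho^{N-1}e^{-\rho^2/4}d\rho$ on
$(0,\infty)$, the space $X:=L^2(d\nu)$ with norm $\|\cdot\|$, and the
space $Y:=\{f\in X:f'\in X\}$ with $\|f\|_Y^2:=\|f\|^2+\|f'\|^2$.

\subsection{Universal estimates}

There is $C=C(N,p)$ such that every $u$ as above satisfies
\begin{equation}\label{est-u}
|\partial_r^iu(r,t)|\le C\bigl(r^{-1}+(T-t)^{-1/2}\bigr)^{m+i},
\qquad i=0,1,2,3,
\end{equation}
where $(T-t)^{-1/2}=0$ if $T=\infty$. For $i\le2$ this is
\cite[Proposition 2.1]{PQ21}. The case $i=3$ follows by applying the
interior gradient estimate to the linear equation for $u_t$, in
parabolic cylinders of size $\frac12\min\{r,\sqrt{T-t}\}$. Thus all
rescalings satisfy
\begin{equation}\label{est-v}
|\partial_\rho^iv(\rho,s)|\le C(1+\rho^{-m-i}),\qquad i=0,1,2,3 .
\end{equation}
Since $N>2m+6$, we have $\phi_\infty\in Y$, and
\begin{equation}\label{Ybound}
v,\quad v_\rho,\quad\Delta v+v^p\quad
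\text{are bounded in $Y$, uniformly in $s$.}
\end{equation}
By \eqref{est-u}, $u$ is bounded on compact time intervals. Hence the
comparison principle applies to it, and it has a unique continuation
to a maximal interval $(-\infty,T^*)$. If $T^*<\infty$, then
comparison with spatially constant solutions gives
\begin{equation}\label{lower}
\|u(\cdot,t)\|_\infty\ge\kappa(T^*-t)^{-k}.
\end{equation}

\subsection{Lyapunov functional}

The energy of Giga and Kohn \cite{GK85},
\[
E(f):=\int_0^\infty\Bigl(\frac12f'^2+\frac k2f^2
-\frac{f^{p+1}}{p+1}\Bigr)d\nu,
\]
is nonincreasing along every rescaling $v$; see
\cite[Proposition 2.2]{PQ21}. Moreover,
\begin{equation}\label{E-L2}
E(v(\cdot,s))\ge c_0\|v(\cdot,s)\|^{p+1},\qquad c_0=c_0(N,p)>0 .
\end{equation}
We recall the reason, from \cite{GK87}. By Jensen's inequality,
\[
\frac12\frac d{ds}\|v\|^2=-2E(v)+\frac{p-1}{p+1}\int v^{p+1}d\nu
\ge-2E(v)+2c_0\|v\|^{p+1}.
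\]
If \eqref{E-L2} failed at some $s$, then $\|v\|$ would blow up in
finite time.

\subsection{Zero number}

Let $z_J(f)$ be the number of zeros of $f$ in an interval $J$. We use
the following form of the Sturm property; see \cite{CP96} and
\cite[Proposition 2.4]{PQ21}.

\begin{proposition}\label{prop-zero}
Let $0<R\le\infty$. Let $W\not\equiv0$ be the difference of two radial
classical solutions of \eqref{eq-u}, or of \eqref{eq-v}, in the closed
ball of radius $R$ (in $\R^N$ if $R=\infty$), both bounded on compact
time intervals. If $R<\infty$, assume that $W(R,t)\ne0$ for all $t$.
Then $z_{(0,R)}(W(\cdot,t))$ is nonincreasing in $t$. If it is finite
at $t_1$, and $W(0,t_0)=0$ for some $t_0\in(t_1,t_2)$, then it is
strictly smaller at $t_2$ than at $t_1$.
\end{proposition}

\subsection{Steady states and limit sets of \eqref{eq-v}}

For $a>0$, let $\zeta_a$ be the solution of \eqref{eq-w} with
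$\zeta_a(0)=a$ and $\zeta_a'(0)=0$. Let $[0,\rho_a)$ be the largest
interval on which it exists and is positive. The following facts hold
for all $p>p_{JL}$, and none of them relies on the nonexistence
statement of \cite{M10}.
\begin{itemize}
\item[(S1)] A nonnegative solution of \eqref{eq-w} on $(0,\infty)$ is
$0$, or $\phi_\infty$, or $\zeta_a$ for some $a$ with $\rho_a=\infty$
(\cite[Theorem 1]{Q18}, \cite[Section 2.4]{PQ21}). If $\rho_a=\infty$,
then $a\ge\kappa$ (\cite[Lemma 2.2]{M09}, \cite[Lemma 2.1]{PQ20}).
\item[(S2)] $\zeta_a\to\phi_\infty$ in $C^1_{loc}(0,\infty)$ as
$a\to\infty$ (\cite[Lemma 2.5]{M09}, \cite[Lemma 2.3]{PQ20}).
\item[(S3)] For every rescaling $v$, the sets of limit points of
$v(\cdot,s)$ in $C^1_{loc}(0,\infty)$ as $s\to-\infty$ and as
$s\to\infty$ are nonempty and connected, and they consist of
nonnegative solutions of \eqref{eq-w}. The first set does not contain
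$0$ (\cite[Section 2.4]{PQ21}).
\end{itemize}

\subsection{Ancient solutions of linear equations}\label{sub-lin}

The space $C_c^\infty(0,\infty)$ is dense in $Y$. Hardy's inequality
in $\R^N$, applied to $e^{-\rho^2/8}f$, reads
\begin{equation}\label{Hardy}
\int f'^2d\nu\ge\int\Bigl(\frac H{\rho^2}+\frac{\rho^2}{16}
-\frac N4\Bigr)f^2d\nu\qquad(f\in Y).
\end{equation}
In particular, $Y$ is compactly embedded in $X$.

For $b<H$ and $d\in\R$, let $A:=\cL+b\rho^{-2}+d$ be the self-adjoint
operator in $X$ with form domain $Y$. Its spectrum is explicit, as in
the work of Herrero and Vel\'azquez \cite{HV94}. Let $\beta$ be the
larger root of $\beta^2+(N-2)\beta+b=0$. With $\xi=\rho^2/4$ we have
\[
A\bigl(\rho^\beta P(\xi)\bigr)=\rho^\beta\bigl(\xi P''
+(\beta+\tfrac N2-\xi)P'+(d-\tfrac\beta2)P\bigr).
\]
Taking for $P$ the Laguerre polynomials with parameter $\beta+N/2-1$,
we obtain an orthonormal basis of eigenfunctions $\vartheta_j\in Y$
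with eigenvalues
\begin{equation}\label{mu}
\mu_j=d-\frac\beta2-j,\qquad j=0,1,2,\dots
\end{equation}
The function $\vartheta_j$ has exactly $j$ zeros in $(0,\infty)$, and
they are simple.

We consider classical solutions, for $\rho>0$ and $s\le s_0$, of
\begin{equation}\label{eq-lin}
W_s=\cL W+c(\rho,s)W,
\end{equation}
where $c$ is continuous and, for some $C_0>0$ and $\Lambda\in[0,H)$,
\begin{equation}\label{c-bound}
-C_0(1+\rho^{-2})\le c(\rho,s)\le\Lambda\rho^{-2}+C_0 .
\end{equation}
By \eqref{Hardy}, the operators $\cL+c(\cdot,s)$ are uniformly bounded
from $Y$ to its dual $Y'$. Therefore the usual energy identities are
valid for solutions which are bounded in $Y$.

\begin{lemma}\label{lem-ends}
There is $\delta_0=\delta_0(N,\Lambda,C_0)>0$ with the following
property. Let $0<\delta\le\delta_0$, and let $J=(0,\delta]$ or
$J=[1/\delta,\infty)$. Assume that \eqref{eq-lin} and \eqref{c-bound}
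hold in $J\times(-\infty,s_0]$, that $\int_J(W^2+W_\rho^2)\,d\nu$ is
bounded for $s\le s_0$, and that for all $s\le s_0$ the function $W$
is positive at the endpoint which belongs to $J$. Then $W>0$ in
$J\times(-\infty,s_0]$.
\end{lemma}

\begin{proof}
Choose $\delta_0$ so that $(H-\Lambda)\rho^{-2}+\rho^2/16\ge
N/4+C_0+1$ outside $(\delta_0,1/\delta_0)$. Let $V:=\max\{-W,0\}$ in
$J$ and $V:=0$ elsewhere. Then $V(\cdot,s)\in Y$, and by \eqref{Hardy}
\[
\frac12\frac d{ds}\|V\|^2=-\int(V_\rho^2-cV^2)\,d\nu\le-\|V\|^2 .
\]
Since $\|V\|$ stays bounded as $s\to-\infty$, we get $V\equiv0$. The
strong maximum principle now gives $W>0$.
\end{proof}

The next proposition links the decay rate of a solution to its number
of zeros. For regular problems on a bounded interval, results of this
kind go back to Henry \cite{H85} and Angenent \cite{A86}. The proof
below uses a three-interval argument of the type introduced by Simon
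\cite{S83}. It is important for us that $0$ may be an eigenvalue of
$A$.

\begin{proposition}\label{prop-lin}
Assume \eqref{c-bound}, and let $c(\cdot,s)\to b\rho^{-2}+d$ locally
uniformly in $(0,\infty)$ as $s\to-\infty$. Let $W\not\equiv0$ solve
\eqref{eq-lin}, with $\sup_{s\le s_0}\|W(\cdot,s)\|_Y<\infty$. Then
there is $j\ge0$ such that $\mu_j\ge0$ and, as $s\to-\infty$,
\begin{itemize}
\item[\rm(i)] $\|W(\cdot,s)\|=e^{(\mu_j+o(1))s}$;
\item[\rm(ii)] $W(\cdot,s)/\|W(\cdot,s)\|$ converges in
$C^1_{loc}(0,\infty)$ to $\vartheta_j$ or to $-\vartheta_j$;
\item[\rm(iii)] for $s\ll0$, $W(\cdot,s)$ has exactly $j$ zeros in
$(0,\infty)$; they are simple and lie in a compact subinterval of
$(0,\infty)$ which does not depend on $s$.
\end{itemize}
\end{proposition}

We call $j$ the \emph{index} of $W$. By (i) and (ii),
\begin{equation}\label{localrate}
\max_{1\le\rho\le2}|W(\rho,s)|=e^{(\mu_j+o(1))s}
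\quad\text{as }s\to-\infty.
\end{equation}

\begin{proof}
Write $W(s)$ for $W(\cdot,s)$. By \eqref{Hardy} and \eqref{c-bound},
there are $\eps_0,C_1>0$ with
\begin{equation}\label{energy-lin}
\frac12\frac d{ds}\|W\|^2+\eps_0\|W\|_Y^2\le C_1\|W\|^2 .
\end{equation}
Hence $\|W(s)\|>0$ for $s\ll0$, and
\[
g(s):=\log\|W(s+1)\|-\log\|W(s)\|\le C_1 .
\]
Since $\|W\|$ is bounded, $\mu^*:=\limsup_{s\to-\infty}g(s)\ge0$.

\emph{Step 1: compactness.} Let $s_i\to-\infty$ and
$W_i(t):=W(s_i+t)/\|W(s_i)\|$. Along a subsequence, $W_i(0)$ converges
weakly in $X$ to some $f$ with $\|f\|\le1$. We claim that, along a
further subsequence,
\begin{equation}\label{compact}
W_i(t_i)\to e^{tA}f\ \text{ in $X$ and in $C^1_{loc}(0,\infty)$
whenever $t_i\to t>0$.}
\end{equation}
By \eqref{energy-lin} and the equation, $W_i$ is bounded in
$L^\infty(0,S;X)\cap L^2(0,S;Y)$ and $\partial_tW_i$ is bounded in
$L^2(0,S;Y')$, for each $S>0$. Testing with functions of compact
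support in $\rho$, we see that every weak limit solves $V_t=AV$,
$V(0)=f$, and so equals $e^{tA}f$. Interior parabolic estimates give
the convergence in $C^1_{loc}$ in \eqref{compact}, and hence weak
convergence in $X$. By the Aubin--Lions lemma, we may assume that
$W_i(t')\to e^{t'A}f$ strongly in $X$ for almost every $t'>0$. For
such $t'<t$, \eqref{energy-lin} yields
\[
\limsup_{i\to\infty}\|W_i(t_i)\|\le e^{C_1(t-t')}\|e^{t'A}f\| .
\]
Letting $t'\to t$, we obtain strong convergence in \eqref{compact}.

For $f\ne0$, put $F(t):=\log\|e^{tA}f\|$. The eigenfunction expansion
shows that $F$ is strictly convex on $[0,\infty)$, unless $f$ is an
eigenfunction. In the latter case $F$ is affine, and its slope is the
eigenvalue.

\emph{Step 2: $g(s)\to\mu^*$.} Let $\mu<\mu^*$ be a number which is
not an eigenvalue. We claim that there is $s_\mu$ such that
\begin{equation}\label{three}
s\le s_\mu\ \text{ and }\ g(s)\ge\mu\quad\Longrightarrow\quad
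g\ge\mu\ \text{ on }[s+1,s+2].
\end{equation}
Otherwise there are $s_i\to-\infty$ and $t_i\to t\in[1,2]$ with
$g(s_i)\ge\mu>g(s_i+t_i)$. In Step 1 we then have $\|e^Af\|\ge e^\mu$,
so $f\ne0$, and
\[
F(1)-F(0)\ge\mu\ge F(t+1)-F(t).
\]
Thus $F$ is not strictly convex, and $\mu$ is an eigenvalue. This
contradiction proves \eqref{three}. By iteration, $g(s)\ge\mu$ implies
$g\ge\mu$ on $[s+1,s_\mu]$. Since $\mu<\mu^*$, this applies to a
sequence $s\to-\infty$, so $g\ge\mu$ on $(-\infty,s_\mu]$. As $\mu$
can be taken arbitrarily close to $\mu^*$, we get $g(s)\to\mu^*$.

\emph{Step 3: conclusion.} Apply Step 1 to an arbitrary sequence
$s_i\to-\infty$. By Step 2, $\|e^{tA}f\|=e^{\mu^*t}$ for $t=1,2,3$.
Hence $\mu^*=\mu_j$ for some $j$, and $f=\pm\vartheta_j$. Statement
(i) follows by summing values of $g$. By \eqref{compact} with $t=1$,
every sequence of times tending to $-\infty$ has a subsequence along
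which $W/\|W\|\to\pm\vartheta_j$. Continuity in $s$ fixes the sign,
which gives (ii).

Finally, take $\delta\le\delta_0$ so small that $\delta<1$ and all
zeros of $\vartheta_j$ lie in $(\delta,1/\delta)$. For $s\ll0$, (ii)
shows that $W(s)$ has exactly $j$ zeros in $[\delta,1/\delta]$, all
simple, and that it has a fixed sign at each endpoint.
Lemma~\ref{lem-ends}, applied to $W$ or $-W$, excludes other zeros.
\end{proof}

%=================================================================
\section{Proof of Theorem~\ref{thm-ss}}\label{sec-ss}

In view of (S1), Theorem~\ref{thm-ss} follows from part (i) of the
next proposition. Parts (ii) and (iii) will be needed later. For
$p>p_L$, part (i) is due to Mizoguchi \cite{M09}, and the bound on the
number of zeros in (ii) is found in \cite[Section 3.3]{PQ21}.

\begin{proposition}\label{prop-zeta}
Let $a>\kappa$.
\begin{itemize}
\item[\rm(i)] $\rho_a<\infty$, $\zeta_a(\rho_a)=0$, and $\zeta_a'<0$
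in $(0,\rho_a)$.
\item[\rm(ii)] $\zeta_a-\phi_\infty$ has exactly two zeros in
$(0,\rho_a)$, and both are simple.
\item[\rm(iii)] The maximum $M_a>1$ of $\zeta_a/\phi_\infty$ over
$(0,\rho_a)$ is attained at a point $\bar\rho_a>2$, and $M_a\to1$ as
$a\to\infty$.
\end{itemize}
\end{proposition}

The idea is to regard $\zeta_a^{1-p}$ as a function of $\xi=\rho^2/4$.
In these variables both $\kappa$ and $\phi_\infty$ become affine
functions. For $p=p_L$, the kernel of the linearization at
$\phi_\infty$ is spanned by a function whose second derivative is
$\xi^{-3}$. This suggests the quantity $I$ in \eqref{def-I}, which
vanishes to first order on that kernel. It turns out to satisfy a
linear differential inequality.

\begin{proof}
\emph{Step 1: new variables.} Put $n:=N/2$ and $\gamma:=k+1>1$. Then
\eqref{Nm} is the condition
\begin{equation}\label{ngamma}
n\ge3\gamma+2 .
\end{equation}
For $0\le\xi<\xi_a:=\rho_a^2/4$, define
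\[
w(\xi):=\zeta_a(2\sqrt\xi),\qquad h(\xi):=(\kappa/w(\xi))^{p-1}.
\]
These functions are smooth up to $\xi=0$, because $\zeta_a$ extends to
a smooth even function. In this proof a prime on $w$ or $h$ denotes
$d/d\xi$. Equation \eqref{eq-w} becomes
\begin{equation}\label{eq-wxi}
\xi w''+(n-\xi)w'-kw+w^p=0,
\end{equation}
or equivalently
\begin{equation}\label{eq-h}
\xi h''+(n-\xi)h'-\gamma\xi\frac{h'^2}h+h-1=0 .
\end{equation}
Differentiating, we get
\begin{equation}\label{eq-h3}
\xi h'''+(n+1-\xi)h''=\gamma\Bigl(\frac{h'^2}h+\frac{2\xi h'h''}h
-\frac{\xi h'^3}{h^2}\Bigr).
\end{equation}
In particular, $nh'(0)=1-h(0)>0$ and
$(n+1)h''(0)=\gamma h'(0)^2/h(0)>0$. Let $[0,\xi^*)$ be the largest
subinterval of $[0,\xi_a)$ on which $h'>0$ and $h''>0$. On $(0,\xi^*)$
set
\[
\sigma:=\frac{\xi h'}h>0,\qquad\eta:=\frac{\xi h''}{h'}>0,\qquad
\chi:=\sigma-1,
\]
and let a dot denote $\xi\,d/d\xi$. The definitions and \eqref{eq-h3}
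give
\begin{equation}\label{system}
\dot\sigma=\sigma(\eta-\chi),\qquad
\dot\eta=(\xi-n+2\gamma\sigma-\eta)\eta-\gamma\sigma\chi .
\end{equation}
Since $\dot\sigma>0$ wherever $\sigma=1$, the function $\sigma$ takes
the value $1$ at most once.

\emph{Step 2: a monotone quantity.} Let $K:=0$ where $\sigma\le1$, and
$K:=\gamma+3$ where $\sigma>1$. Define
\begin{equation}\label{def-I}
I:=\dot\eta+\Bigl(2-\frac{K\chi}\sigma\Bigr)\eta,\qquad
\Phi:=\xi^{n-1}e^{-\xi}h^{-2\gamma}h'^2 .
\end{equation}
The function $I$ is continuous, and it is smooth where $\sigma\ne1$.
We claim that
\begin{equation}\label{monotone}
\Phi I\ \text{ is nondecreasing on }(0,\xi^*).
\end{equation}
We have $\dot\Phi=-G\Phi$, where $G:=\xi-n+1+2\gamma\sigma-2\eta$.
From \eqref{system},
\begin{align*}
\dot\eta-G\eta&=\eta^2-\eta-\gamma\sigma\chi,\\
\ddot\eta-G\dot\eta&=(\xi\eta-\dot\eta)
   +\gamma(2\eta-2\sigma+1)\dot\sigma\\
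&=(1+2\gamma\sigma)\eta^2
  +\bigl(n-3\gamma-\gamma(4\sigma+3)\chi\bigr)\eta
  +2\gamma\sigma^2\chi,
\end{align*}
and the dot derivative of $\chi/\sigma$ is $(\eta-\chi)/\sigma$.
Combining these formulas, we obtain for $\sigma\ne1$
\begin{equation}\label{identity}
\dot I-GI=(n-3\gamma-2)\eta+Q,
\end{equation}
where
\[
Q:=(2\gamma\sigma+3-K)\eta^2
-\Bigl(\gamma(4\sigma+3)-\frac{2K}\sigma\Bigr)\chi\eta
+\gamma(2\sigma+K)\chi^2 .
\]
By \eqref{ngamma}, it suffices to show that $Q\ge0$.

If $\sigma<1$, then $K=0$ and $\chi<0$, so all three terms of $Q$ are
positive. Let $\sigma>1$, and put $q:=2+4/\gamma\in(2,6)$. Since
$2K/\gamma\ge q$ and $\chi\eta>0$,
\begin{equation}\label{Qform}
\frac Q\gamma\ge(2\sigma-1)\eta^2
-\Bigl(4\sigma+3-\frac q\sigma\Bigr)\chi\eta+(2\sigma+\gamma+3)\chi^2.
\end{equation}
Now
\begin{align*}
\Bigl(4\sigma+3-\frac q\sigma\Bigr)^2
&=(4\sigma+3)^2-8q-\frac q\sigma\Bigl(6-\frac q\sigma\Bigr),\\
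4(2\sigma-1)(2\sigma+\gamma+3)
&=(4\sigma+3)^2-25+4(\gamma-1)(2\sigma-1).
\end{align*}
So the discriminant of the quadratic form in \eqref{Qform} is at most
\[
25-8q-4(\gamma-1)=13-\frac{32}\gamma-4\gamma\le13-16\sqrt2<0 .
\]
Hence $Q>0$, and \eqref{monotone} is proved.

\emph{Step 3: convexity.} Near $\xi=0$ we have $\sigma<1$ and
$I=3\xi h''(0)/h'(0)+O(\xi^2)>0$. By \eqref{monotone},
\begin{equation}\label{Ipos}
\dot\eta+2\eta\ge I>0\quad\text{on }(0,\xi^*).
\end{equation}
Thus $\xi^2\eta$ is increasing. So is $h'$, and therefore so is
$\xi^3h''=\xi^2\eta h'$. Consequently neither $h'$ nor $h''$ can
vanish at $\xi^*$, and $\xi^*=\xi_a$. In particular, $\zeta_a'<0$ in
$(0,\rho_a)$.

\emph{Step 4: proof of {\rm(i)}.} Suppose that $\xi_a=\infty$. By
\eqref{eq-wxi},
\[
(\xi^ne^{-\xi}w')'=\xi^{n-1}e^{-\xi}(kw-w^p).
\]
As $w$ is bounded, $\xi^ne^{-\xi}w'$ has a limit at infinity, and the
limit must be $0$. As $w$ is decreasing, for $\xi\ge1$ we get
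\[
0<-\xi^ne^{-\xi}w'(\xi)\le kw(\xi)\int_\xi^\infty y^{n-1}e^{-y}dy
\le Cw(\xi)\xi^{n-1}e^{-\xi}.
\]
Hence $\sigma=-\xi w'/(kw)$ and $h^{-\gamma}h'=-w'/(k\kappa)$ are
bounded for $\xi\ge1$. It follows that $\Phi\to0$ as $\xi\to\infty$.
Then $I\to\infty$ by \eqref{monotone}, and $\eta\to\infty$ by
\eqref{Ipos}. Now $\dot\sigma/\sigma=\eta-\chi\to\infty$, which
contradicts the boundedness of $\sigma$. Thus $\rho_a<\infty$. Being
bounded, $\zeta_a$ extends as a solution to $[0,\rho_a]$, and
$\zeta_a(\rho_a)=0$.

\emph{Step 5: proof of {\rm(ii)} and {\rm(iii)}.} We have
\[
(\phi_\infty/\zeta_a)^{p-1}=(n-\gamma)h(\xi)/\xi .
\]
This function tends to $\infty$ at both ends of $(0,\xi_a)$. At a
minimum point $\bar\xi$ we have $\sigma=1$, and \eqref{eq-h} gives
\[
M_a^{1-p}=(n-\gamma)h(\bar\xi)/\bar\xi=1-\bar\xi h''(\bar\xi)<1 .
\]
So the strictly convex function $(n-\gamma)h-\xi$ is negative at
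$\bar\xi$ and positive near both ends of $(0,\xi_a)$. This proves
(ii).

At $\bar\xi$ we also have $0<I=(\bar\xi-n+2\gamma+2-\eta)\eta$. Hence
$\bar\xi>n-2\gamma-2\ge\gamma>1$, that is, $\bar\rho_a>2$. By
convexity,
\[
h(\bar\xi)\ge h(1)+h'(1)(\bar\xi-1)\ge\bar\xi\min\{h(1),h'(1)\}.
\]
By (S2), both $h(1)$ and $h'(1)$ tend to $1/(n-\gamma)$ as
$a\to\infty$. Therefore $M_a\to1$.
\end{proof}

%=================================================================
\section{Proof of Theorem~\ref{thm-entire}}\label{sec-entire}

Let $u$ be a positive radial solution of \eqref{eq-u} for
$t<T\le\infty$, and let $v$ be one of its rescalings. By (S1), (S3)
and Theorem~\ref{thm-ss}, the limits
$w_\pm:=\lim_{s\to\pm\infty}v(\cdot,s)$ exist in
$C^1_{loc}(0,\infty)$, and
\begin{equation}\label{limits}
w_-\in\{\kappa,\phi_\infty\},\qquad w_+\in\{0,\kappa,\phi_\infty\}.
\end{equation}
We call $w_-$ the \emph{backward limit} of $u$. It equals
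$\lim_{t\to-\infty}|t|^ku(\sqrt{|t|}\,\cdot,t)$. Hence it does not
depend on the choice of $\tau$ in \eqref{def-v}, and it is unchanged
by the transformations \eqref{scaling}. Let $\cS$ be the class of
solutions with backward limit $\phi_\infty$. Every positive radial
entire solution is in $\cS$, since for it \eqref{est-u} gives
$v\le C\rho^{-m}$.

Here is the plan. As in \cite{PQ21}, we count the intersections of $v$
with $\zeta_a$. By varying $\tau$, we turn this count into a pointwise
bound. For entire solutions the bound is $u\le\phi_\infty$. For all
$u\in\cS$ it keeps the potential $pv^{p-1}$ below the Hardy threshold,
so that Proposition~\ref{prop-lin} can be used. The linearization at
$\phi_\infty$ is also the basis of \cite{PY05,PQ21}, where the leading
term of $\phi_\infty-v$ is computed and matched with that of a steady
state. We compare the decay rates of $\phi_\infty-v$ and $u_t$
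instead. This shows that $u_t\equiv0$ unless $u$ crosses
$\phi_\infty$.

\subsection{An upper bound}

\begin{lemma}\label{lem-below}
Let $v$ be a rescaling of a positive radial solution, $a>\kappa$ and
$s\in\R$. Then $v(\rho,s)<\zeta_a(\rho)$ for some $\rho\in(0,\rho_a)$.
\end{lemma}

\begin{proof}
Otherwise the comparison principle in the ball of radius $\rho_a$
gives $v\ge\zeta_a$ at all later times, so $w_+\ge\zeta_a$ in
$(0,\rho_a)$. This contradicts \eqref{limits}, because $a>\kappa$ and
$M_a>1$.
\end{proof}

The next lemma adapts an argument from
\cite[Sections 3.2--3.3]{PQ21}.

\begin{lemma}\label{lem-two}
Let $v$ be a rescaling of $u\in\cS$. Then $v(0,s)\to\infty$ as
$s\to-\infty$, and
\[
z_{(0,\rho_a)}(v(\cdot,s)-\zeta_a)\le2\qquad(a>\kappa,\ s\in\R).
\]
\end{lemma}

\begin{proof}
Fix $a>\kappa$. Choose $\delta\in(0,1)$ with $\phi_\infty(\delta)>2a$,
and $s_1$ such that $v(\delta,s)>2a$ for $s\le s_1$. Let $s'<s_1$.
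Since $2N>1+2k$, the function $a(1+\rho^2)-2ae^{-k(s-s')}$ is a
subsolution of $V_s=\cL V-kV$ for $\rho\le\delta$, while $v$ is a
supersolution. They are ordered at $s=s'$, and at $\rho=\delta$ for
$s\in[s',s_1]$. Comparing them and letting $s'\to-\infty$, we obtain
$v\ge a$ in $[0,\delta]\times(-\infty,s_1]$. As $a$ is arbitrary, the
first statement follows.

For $s\le s_1$, we have shown that $v(\cdot,s)-\zeta_a$ has no zero in
$(0,\delta]$. On $[\delta,\rho_a]$ it converges in $C^1$ to
$\phi_\infty-\zeta_a$. By Proposition~\ref{prop-zeta}(ii), it
therefore has exactly two zeros for $s\ll0$.
Proposition~\ref{prop-zero} gives the bound for all $s$.
\end{proof}

\begin{proposition}\label{prop-upper}
Let $u\in\cS$.
\begin{itemize}
\item[\rm(i)] If $u$ is entire, then $u\le\phi_\infty$.
\item[\rm(ii)] If $v$ is a rescaling of $u$ and $M>1$, then
$v(\cdot,s)\le M\phi_\infty$ in $(0,2]$ for $s\ll0$.
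\end{itemize}
\end{proposition}

\begin{proof}
Fix $a>\kappa$ and $t<T$. Let $J$ be the interval of all $\ell>0$ with
$t+\ell^2\le T$. For $\ell\in J$ put
\[
D_\ell:=\{r\in(0,\ell\rho_a):u(r,t)<\ell^{-m}\zeta_a(r/\ell)\}.
\]
The function $\rho\mapsto\ell^mu(\ell\rho,t)$ is a time slice of the
rescaling of $u$ at $t+\ell^2$. So $D_\ell\ne\emptyset$ by
Lemma~\ref{lem-below}. We claim that
\begin{equation}\label{sweep}
u(r_0,t)>M_a\phi_\infty(r_0)\quad\Longrightarrow\quad
D_\ell\subset(0,r_0)\ \text{ for all }\ell\in J .
\end{equation}
Indeed, $\ell^{-m}\zeta_a(r/\ell)\le M_a\phi_\infty(r)$. Hence the
difference $u(r,t)-\ell^{-m}\zeta_a(r/\ell)$ is positive at $r_0$
whenever $r_0<\ell\rho_a$. It is also positive at $\ell\rho_a$. If
$D_\ell$ had points on both sides of $r_0$, the difference would have
three zeros, contrary to Lemma~\ref{lem-two}. Thus $J$ is the disjoint
union of the sets
\[
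\{\ell\in J:D_\ell\cap(0,r_0)\ne\emptyset\},\qquad
\{\ell\in J:D_\ell\cap(r_0,\infty)\ne\emptyset\}.
\]
Both are relatively open, and the first contains all small $\ell$. So
the second is empty, and \eqref{sweep} holds.

(i) If $T=\infty$, then for any $r_0>0$ we can take $\ell$ so large
that $\ell^{-m}a<\min_{[0,r_0]}u(\cdot,t)$. For this $\ell$, the
nonempty set $D_\ell$ does not meet $(0,r_0)$. By \eqref{sweep},
$u\le M_a\phi_\infty$ everywhere. Now let $a\to\infty$.

(ii) Let $v$ be the rescaling at $\tau$, and choose $a$ with
$M_a\le M$. Since $\zeta_a(\bar\rho_a)>\phi_\infty(\bar\rho_a)$, we
have $v(\bar\rho_a,s)<\zeta_a(\bar\rho_a)$ for $s\ll0$. With
$t=\tau-e^{-s}$ and $\ell=e^{-s/2}$, this says that
$\ell\bar\rho_a\in D_\ell$. By \eqref{sweep},
$u(\cdot,t)\le M_a\phi_\infty$ in $(0,\ell\bar\rho_a]$. As
$\bar\rho_a>2$, (ii) follows.
\end{proof}

\subsection{Linearization at $\phi_\infty$}\label{sub-sing}

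Let each of $v_1,v_2$ be either $\phi_\infty$ or a rescaling of an
element of $\cS$. The difference $v_1-v_2$ solves \eqref{eq-lin} with
\begin{equation}\label{def-c}
c=p\int_0^1\bigl(\theta v_1+(1-\theta)v_2\bigr)^{p-1}d\theta-k .
\end{equation}
By \eqref{subHardy}, we can fix $M>1$ with $\Lambda:=p(ML)^{p-1}<H$.
Proposition~\ref{prop-upper}(ii) and \eqref{est-v} show that $c$
satisfies \eqref{c-bound} for $s\ll0$. Hence
Proposition~\ref{prop-lin} applies to this coefficient, with
$b=pL^{p-1}$ and $d=-k$. In this subsection $\mu_j=\mu_0-j$ are the
corresponding eigenvalues.

\begin{proposition}\label{prop-index}
Let $v$ be a rescaling of $u\in\cS$, and let $j$ be the index of
$\phi_\infty-v$. Then $j\le1$. If $u$ is not stationary, then $j=1$,
$u>\phi_\infty$ somewhere, and $u_t>0$ everywhere.
\end{proposition}

\begin{proof}
Put $W:=\phi_\infty-v$. This function is bounded in $Y$ by
\eqref{Ybound}, and for each $s$ it is positive near $\rho=0$. So its
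index is defined.

To prove $j\le1$ we argue as in \cite[Section 3.3]{PQ21}. Suppose that
$j\ge2$. By Proposition~\ref{prop-lin}(iii), for some $s$ the function
$v(\cdot,s)-\phi_\infty$ has the signs $-,+,-$ at three successive
points. By (S2), for large $a$ these points lie in $(0,\rho_a)$, and
$v(\cdot,s)-\zeta_a$ has the same signs there. It is also positive at
$\rho_a$. Hence it has three zeros, contrary to Lemma~\ref{lem-two}.

Now let $u$ be nonstationary, and let $v$ be its rescaling at $\tau$.
Consider
\[
V(\rho,s):=(\tau-t)^ku_t(r,t)=e^s(\Delta v+v^p)(\rho,s).
\]
It solves \eqref{eq-lin} with $c=pv^{p-1}-k$, which is \eqref{def-c}
with $v_1=v_2=v$. It is bounded in $Y$ for $s\le0$ by \eqref{Ybound}.
By uniqueness for the Cauchy problem, it does not vanish identically
on any half-line $s\le s_0$. Let $j'$ be its index.

The coefficients of the equation for $W$ are uniformly Lipschitz for
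$\rho\in[1/2,3]$ and $s\ll0$, by \eqref{est-v} and the convergence
$v\to\phi_\infty$. Using $\Delta\phi_\infty+\phi_\infty^p=0$ and
interior parabolic estimates, we obtain
\[
\max_{[1,2]}|V(\cdot,s)|\le Ce^s\|W(\cdot,s)\|_{C^2[1,2]}
\le Ce^s\sup_{s-1\le s'\le s}\|W(\cdot,s')\|
=e^{(\mu_j+1+o(1))s}
\]
as $s\to-\infty$. Comparison with \eqref{localrate} for $V$ yields
$\mu_{j'}\ge\mu_j+1$, that is, $j'\le j-1$. Hence $j=1$ and $j'=0$.

Since $j=1$, $W$ changes sign, so $u(r_0,t_0)>\phi_\infty(r_0)$ at
some point. Since $j'=0$, the function $u_t$ has a fixed sign for
$r>0$ and $t\ll0$. By the maximum principle, either $u_t>0$ everywhere
or $u_t<0$ everywhere. In the second case
$u(r_0,t)>\phi_\infty(r_0)$ for all $t\le t_0$. Then $W(\cdot,s)$ has
a zero in $(0,r_0e^{s/2})$ for $s\ll0$, contrary to
Proposition~\ref{prop-lin}(iii). Therefore $u_t>0$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-entire}}

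A positive radial entire solution $u$ belongs to $\cS$, and
$u\le\phi_\infty$ by Proposition~\ref{prop-upper}(i).
Proposition~\ref{prop-index} then shows that $u$ is stationary. \qed

%=================================================================
\section{Proof of Theorem~\ref{thm-ancient}}\label{sec-ancient}

We first treat the backward limit $\kappa$. We then show that, up to
\eqref{scaling}, the class $\cS$ contains at most one nonstationary
solution, and finally we construct one.

\subsection{Solutions with backward limit $\kappa$}

The convergence $v\to\kappa$ is known only away from $\rho=0$, so
concentration at the origin has to be ruled out.

\begin{lemma}\label{lem-eps}
Let $u$ have backward limit $\kappa$, let $v$ be a rescaling of $u$,
and let $\eps>0$. Then there is $\delta>0$ such that
$v(\rho,s)\le\eps\rho^{-m}$ for $0<\rho\le\delta$ and $s\ll0$.
\end{lemma}

\begin{proof}
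We may assume that $v$ is the rescaling at $0$. If the statement
fails, there are $t_i\to-\infty$ and $r_i>0$ with $r_i^2/|t_i|\to0$
and $r_i^mu(r_i,t_i)>\eps$. For large $i$, let $v_i$ be the rescaling
of $u$ at $\tau_i:=t_i+r_i^2<0$, and let $s_i:=-\log r_i^2$. Then
$v_i(1,s_i)>\eps$. By the gradient bound in \eqref{est-v} and by
\eqref{E-L2}, we have $E(v_i(\cdot,s_i))\ge c_1$ with $c_1>0$
independent of $i$.

Fix $\theta>0$ and put $s_i':=-\log(\theta|\tau_i|)$. For large $i$ we
have $s_i'<s_i$, and so $E(v_i(\cdot,s_i'))\ge c_1$. On the other
hand,
\[
v_i(\rho,s_i')=(\theta|\tau_i|)^k
u\bigl(\sqrt{\theta|\tau_i|}\,\rho,(1+\theta)\tau_i\bigr)
\to\kappa_\theta:=\kappa\Bigl(\frac\theta{1+\theta}\Bigr)^k
\]
in $C^1_{loc}(0,\infty)$. By \eqref{est-v} and dominated convergence,
$E(\kappa_\theta)\ge c_1$. This is false for small $\theta$.
\end{proof}

\begin{proposition}\label{prop-kappa}
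A positive radial ancient solution with backward limit $\kappa$ is
spatially constant.
\end{proposition}

\begin{proof}
Let $u$ be defined for $t<T<\infty$, and let $v$ be its rescaling at
$T$. By Lemma~\ref{lem-eps} and \eqref{est-v},
\begin{equation}\label{smallpot}
pv^{p-1}\le\tfrac12H\rho^{-2}+C\qquad(\rho>0,\ s\ll0).
\end{equation}
Suppose that $u$ is not spatially constant. By uniqueness for the
Cauchy problem, $v_\rho$ then does not vanish identically on any
half-line $s\le s_0$. It solves \eqref{eq-lin} with
\[
c=-\frac{N-1}{\rho^2}-\frac12-k+pv^{p-1}
\ \to\ -\frac{N-1}{\rho^2}+\frac12 .
\]
Here $\beta=1$, and the eigenvalues \eqref{mu} are $0,-1,-2,\dots$
Proposition~\ref{prop-lin} applies by \eqref{Ybound} and
\eqref{smallpot}, and the index of $v_\rho$ must be $0$. Hence
\begin{equation}\label{slow}
\max_{[1,2]}|v_\rho(\cdot,s)|=e^{o(1)s}\quad\text{as }s\to-\infty,
\end{equation}
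and $u_r$ has a fixed sign for $r>0$ and $t\ll0$. By the maximum
principle it keeps this sign for all $t<T$. We claim that $v\le\kappa$
for either sign.

Let $u_r>0$. By \eqref{est-u} and parabolic estimates,
$\lim_{r\to\infty}u(r,t)$ is a finite solution of $y'=y^p$ on
$(-\infty,T)$. It is therefore at most $\kappa(T-t)^{-k}$, and
$v\le\kappa$.

Let $u_r<0$, and fix $a>\kappa$. On $(0,\rho_a)$, the function
$\zeta_a-v$ solves an equation \eqref{eq-lin} whose coefficient
satisfies \eqref{c-bound} for $s\ll0$, by \eqref{smallpot}. Take
$\delta\le\delta_0$ so small that $\zeta_a>\kappa$ on $[0,\delta]$. By
Lemma~\ref{lem-ends}, $\zeta_a-v>0$ in $(0,\delta]$ for $s\ll0$. On
$[\delta,\rho_a]$ this function converges in $C^1$ to
$\zeta_a-\kappa$, which has a single zero, and that zero is simple. By
Proposition~\ref{prop-zero},
$z_{(0,\rho_a)}(\zeta_a-v(\cdot,s))\le1$ for all $s$. Now
$\zeta_a-v(\cdot,s)$ is negative at $\rho_a$, and it is positive
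somewhere by Lemma~\ref{lem-below}. So it cannot be negative at $0$.
Thus $v(\rho,s)\le v(0,s)\le a$. Letting $a\to\kappa$ proves the
claim.

The function $\kappa-v\ge0$ is nontrivial and solves \eqref{eq-lin}
with a coefficient which satisfies \eqref{c-bound} for $s\ll0$ and
tends to $p\kappa^{p-1}-k=1$. The eigenvalues are now $1,0,-1,\dots$
A nonnegative function has no simple zeros, so the index of $\kappa-v$
is $0$ and $\|\kappa-v(\cdot,s)\|=e^{(1+o(1))s}$. Interior estimates
give $\max_{[1,2]}|v_\rho(\cdot,s)|\le e^{(1+o(1))s}$, which
contradicts \eqref{slow}.
\end{proof}

\subsection{Uniqueness in the class $\cS$}

\begin{lemma}\label{lem-twotimes}
Let $u_1,u_2\in\cS$ be defined for $t<T$. If $u_1(0,t)=u_2(0,t)$ for
two different values of $t$, then $u_1\equiv u_2$.
\end{lemma}

\begin{proof}
Suppose that $u_1\not\equiv u_2$. Let $v_1,v_2$ be their rescalings at
the same time $\tau$, and let $\mu_j$ be as in
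Subsection~\ref{sub-sing}. By Propositions~\ref{prop-index} and
\ref{prop-lin}(i),
\[
\|v_1-v_2\|\le\|\phi_\infty-v_1\|+\|\phi_\infty-v_2\|
\le e^{(\mu_1+o(1))s}\quad\text{as }s\to-\infty .
\]
So the index of $v_1-v_2$ is at most $1$. Hence
$u_1(\cdot,t)-u_2(\cdot,t)$ has at most one zero in $(0,\infty)$ for
$t\ll0$. By Proposition~\ref{prop-zero}, the number of zeros would
have to drop twice, which is impossible.
\end{proof}

\begin{proposition}\label{prop-unique}
Any two nonstationary elements of $\cS$, continued to their maximal
intervals of existence, are related by a transformation
\eqref{scaling}.
\end{proposition}

\begin{proof}
Let $u\in\cS$ be nonstationary, and put $y(t):=u(0,t)^{1-p}$. This
function is strictly decreasing by Proposition~\ref{prop-index}, and
$y(t)=o(|t|)$ as $t\to-\infty$ by Lemma~\ref{lem-two}. Consider the
continuous function
\[
R_u(t):=\frac{y(t-y(t))}{y(t)}>1 .
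\]
We claim that $\inf R_u=1$. Suppose that $R_u\ge1+\eps$ with $\eps>0$.
Pick $t_0$ and define $t_{i+1}:=t_i-y(t_i)$. Then $t_i\to-\infty$, and
\[
y(t_{i+1})-y(t_i)\ge\eps y(t_i)=\eps(t_i-t_{i+1}).
\]
Summation gives $y(t_i)\ge\eps(t_0-t_i)$, contrary to $y(t)=o(|t|)$.
Thus the range of $R_u$ contains an interval of the form
$(1,1+\eps)$.

Given two nonstationary solutions $u_1,u_2\in\cS$, we can therefore
choose times $\tau_1,\tau_2$ with
$R_{u_1}(\tau_1)=R_{u_2}(\tau_2)=:R$. For $i=1,2$ put
\[
\lambda_i:=u_i(0,\tau_i)^{-1/m},\qquad
\tilde u_i(r,t):=\lambda_i^mu_i(\lambda_ir,\tau_i+\lambda_i^2t).
\]
Then $\tilde u_i\in\cS$, $\tilde u_i(0,0)=1$ and
$\tilde u_i(0,-1)=R^{-k}$. By Lemma~\ref{lem-twotimes}, $\tilde u_1$
and $\tilde u_2$ agree on their common interval of existence. Their
maximal intervals then agree as well.
\end{proof}

\subsection{Existence, and completion of the proof}

We obtain $U$ as a limit of solutions which start slightly above a
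steady state. For $p=p_S$, an ancient solution leaving the ground
state was constructed in a similar spirit in \cite{CMR17}. In our
case the approximating solutions have to be rescaled before passing to
the limit.

\begin{proposition}\label{prop-exist}
There is a positive radial ancient solution with $u_r\le0$ which is
neither stationary nor spatially constant.
\end{proposition}

\begin{proof}
For $\eps>0$, let $u^\eps$ be the solution of \eqref{eq-u} with
$u^\eps(\cdot,0)=(1+\eps)\phi_1$, and let $T_\eps$ be its maximal
existence time. It is radial and nonincreasing in $r$. Following
Friedman and McLeod \cite{FM85}, put $P:=u^\eps_t-\theta(u^\eps)^p$,
where $\theta:=1-(1+\eps)^{1-p}>0$. Then $P(\cdot,0)=0$ and
\[
P_t-\Delta P-p(u^\eps)^{p-1}P
=\theta p(p-1)(u^\eps)^{p-2}|\nabla u^\eps|^2\ge0,
\]
so $P\ge0$. Integrating this inequality in time, we get
$T_\eps<\infty$ and $u^\eps\le C_\eps(T_\eps-t)^{-k}$. As in
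\eqref{lower}, we also have $u^\eps(0,t)\ge\kappa(T_\eps-t)^{-k}$.

Define $v$ from $u^\eps$ by \eqref{def-v} with $\tau=T_\eps$. It is a
bounded solution of \eqref{eq-v} for $s\ge-\log T_\eps$. By the energy
argument of \cite{GK85}, along a sequence $s\to\infty$ it converges in
$C^2_{loc}(\R^N)$ to a nonnegative radial steady state $w$ of
\eqref{eq-v}. Since $w(0)\ge\kappa$, Theorem~\ref{thm-ss} gives
$w\equiv\kappa$. Hence
\[
q_\eps(t):=\frac{u^\eps_t(0,t)}{u^\eps(0,t)^p}
=1+\frac{\Delta v(0,s)}{v(0,s)^p}
\]
tends to $1$ along a sequence $t\to T_\eps$. On the other hand, by
continuous dependence on the initial data, $T_\eps\to\infty$ and
$q_\eps\to0$ locally uniformly in $[1,\infty)$ as $\eps\to0$. So for
small $\eps$ there is $t_\eps\in(1,T_\eps)$ with
$q_\eps(t_\eps)=1/2$, and $t_\eps\to\infty$ as $\eps\to0$.

Let $\lambda_\eps:=u^\eps(0,t_\eps)^{-1/m}\le1$. The solutions
$\lambda_\eps^mu^\eps(\lambda_\eps r,t_\eps+\lambda_\eps^2t)$ are
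defined and bounded by $1$ for $-t_\eps\le t\le0$. By comparison with
spatially constant solutions, they exist and are bounded by $2$ up to
a time $T>0$ independent of $\eps$. Along a sequence $\eps\to0$ they
converge in $C^{2,1}_{loc}$ to a bounded nonnegative radial solution
$u$ on $\R^N\times(-\infty,T)$, with
\[
u_r\le0,\qquad u(0,0)=1,\qquad u_t(0,0)=\tfrac12 .
\]
By the maximum principle, $u$ is positive. Since $u_t(0,0)$ is neither
$0$ nor $u(0,0)^p$, it is neither stationary nor spatially constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ancient}]
The solution from Proposition~\ref{prop-exist} belongs to $\cS$, by
\eqref{limits} and Proposition~\ref{prop-kappa}. Its maximal existence
time is finite by Theorem~\ref{thm-entire}. Translate this time to $0$
and call the resulting solution $U$. Then $U_t>0$ by
Proposition~\ref{prop-index}, $U_r<0$ for $r>0$ by the strong maximum
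principle, and $U(0,t)\to\infty$ as $t\to0$ by \eqref{lower}.

Let $u$ be any positive radial ancient solution. If its backward limit
is $\kappa$, then it has the form (b) by Proposition~\ref{prop-kappa}.
Otherwise $u\in\cS$. In that case $u$ is either stationary, and so of
the form (a), or it has the form (c) by Proposition~\ref{prop-unique}.
\end{proof}

%=================================================================
\section{Further results and applications}\label{sec-appl}

We continue to assume $p\ge p_L$. First we describe the two ends of
$U$.

\begin{corollary}\label{cor-U}
The functions $|t|^kU(\sqrt{|t|}\,\cdot,t)$ converge to $\phi_\infty$
in $C^1_{loc}(0,\infty)$ as $t\to-\infty$, and to $\kappa$ in
$C^1_{loc}[0,\infty)$ as $t\to0$. In particular,
$|t|^k\|U(\cdot,t)\|_\infty\to\kappa$ as $t\to0$.
\end{corollary}

\begin{proof}
The first limit holds because $U\in\cS$. By
\cite[Theorem 1.8 and Remark 5.3]{PQ21}, a rescaled positive radial
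ancient solution converges in $C^1_{loc}(\R^N)$, as $s\to\infty$, to a
bounded nonnegative radial steady state of \eqref{eq-v}. For $p=p_L$
that result requires all such steady states to have energy below
$E(\phi_\infty)$. By Theorem~\ref{thm-ss} they are $0$ and $\kappa$,
and $0<E(\kappa)<E(\phi_\infty)$ by \cite[Proposition 2.3]{PQ21}. So
the result applies to $U$, and \eqref{lower} excludes the limit $0$.
\end{proof}

In the proof of \cite[Theorem 5.1]{PQ21}, the hypothesis $p>p_L$ is
used only through Theorem~\ref{thm-known}(ii). By
Theorem~\ref{thm-entire}, that result now holds for $p=p_L$ as well.
For instance, let $u$ be a positive radial solution on $(0,T)$,
$T<\infty$, with
$\limsup_{t\to T}(T-t)^k\|u(\cdot,t)\|_\infty=\infty$. Then there are
$t_i\to T$ such that $\lambda_i^mu(\lambda_i\,\cdot,t_i)\to\phi_1$
uniformly, where $\lambda_i:=\|u(\cdot,t_i)\|_\infty^{-1/m}$.

Finally, all solutions listed in Theorem~\ref{thm-ancient} are
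nondecreasing in time. This yields a universal one-sided estimate for
the Cauchy problem.

\begin{corollary}
For each $\eps>0$ there is $C=C(\eps,N,p)$ with the following
property. Let $u$ be a positive radial solution of \eqref{eq-u} with
$u\le M$ on $\R^N\times(0,t_0]$. If $t_0M^{p-1}\ge C$, then
$u_t(\cdot,t_0)\ge-\eps M^p$ in $\R^N$.
\end{corollary}

\begin{proof}
Suppose not. Using \eqref{scaling}, we find positive radial solutions
$u_i\le1$ on $(-i,0]$ and points $x_i$ with
$\partial_tu_i(x_i,0)<-\eps$. These solutions continue, bounded by
$2$, up to a time $T>0$ independent of $i$. A subsequence of
$u_i(x_i+\cdot,\cdot)$ converges in $C^{2,1}_{loc}$ to a bounded
nonnegative ancient solution $u$ with $u_t(0,0)\le-\eps$. In
particular, $u$ is nontrivial and hence positive. We may assume that
either $x_i$ converges or $|x_i|\to\infty$. In the first case $u$ is
radial about some point, which contradicts Theorem~\ref{thm-ancient}.
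In the second case $u$ depends on only one space variable. Positive
ancient solutions in one dimension are spatially constant
\cite{MZ98,PQS07}, so $u_t>0$, again a contradiction.
\end{proof}

%=================================================================
\end{document}
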